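\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\A}{{\mathcal{A}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\RR}{{\mathcal{R}}}
\newcommand{\SSS}{{\mathcal{S}}}
\newcommand{\qed}{\hspace*{1cm}\hspace*{\fill}$\square$}
\newcommand{\stmt}[2]{\medskip\noindent\textbf{#1} (\textbf{#2}).}
\newcommand{\pf}{\medskip\noindent\textsc{Proof}: }

\begin{document}

\title{Cycle-Free Codes on Graphs: Minimality by Pruning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the ``minimal $\Leftrightarrow$ trim and proper'' theorem for cycle-free realizations of linear and group codes, including the identification of the minimal state spaces. The proof deletes leaves until only a repetition code remains, and observes that no deletion changes the quotient group that is to be computed. It needs no theory of fragments, no structure theorem for subdirect products, and no separate lower bound on state spaces. The same argument determines the minimal constraint codes.
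\end{abstract}

\section{Introduction}

The description of a code by local constraints on a graph goes back to Tanner \cite{T81}, and with state variables to Wiberg, Loeliger and Koetter \cite{WLK95}. When the code is a linear or group code and the graph has no cycles, there is a realization that is smallest on all edges at once \cite{F01}. Its state spaces are the quotient groups of the state space theorem of Willems \cite{W89} and of Forney and Trott \cite{FT93}.

Forney and Gluesing-Luerssen \cite[Theorem 3]{FGL12} showed that this global optimum can be recognized one vertex at a time: a cycle-free realization is minimal exactly when each of its constraint codes is trim and proper. For conventional trellises the criterion is older \cite{V98}. Forney \cite[Section 6.3]{F13} gave a second proof, as the principal application of his theory of fragments to cycle-free graphs.

Both proofs are elementary, and both have four steps:
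\begin{itemize}
\item[(a)] A constraint that fails to be trim or proper permits a local reduction.
\item[(b)] Trimness and properness each pass from single constraints to subtrees. This is done by recursion on depth in \cite{FGL12}, and by the connected fragments lemma in \cite{F13}.
\item[(c)] The state space at the root of a trim and proper subtree is identified with a quotient determined by the code. In \cite{F13} this uses the fundamental theorem of subdirect products, a state space theorem for leaf fragments, and a comparison of the projections and cross-sections of two fragments with those of the code.
\item[(d)] A further argument about cosets shows that no smaller state space will do.
\end{itemize}

We keep step (a), replace steps (b) and (c) by one lemma about a single leaf, and omit step (d). Instead of assembling subtrees and proving that they inherit the local properties, we take the realization apart. Deleting a trim and proper leaf changes the code, but not the quotient in question, and for the code that is left at the end the quotient can be read off. Thus trimness and properness are never asserted of anything but the given constraint codes. Step (d) is unnecessary because (a) reduces any competing realization to a trim and proper one, whose state spaces are by then known.

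Several ingredients have precedents. The reduction in (a) is \cite[Theorem 2]{FGL12}, in the one-step form of \cite[Section 5.3]{F13}. Leaves are stripped, and states are regarded as effective symbols, in the 2-core decomposition of \cite[Section 6.4]{F13}; there the decomposition is derived from the results in (b) and (c), whereas here stripping takes their place. The idea of proving minimality by reducing an arbitrary realization to a canonical one is familiar from state merging in trellises \cite{V98}, and was applied to the constraint codes of tree realizations by Kashyap \cite{K07}. An analogous criterion for tree tensor networks is proved in \cite{JSV25}, again by propagating a local property to subtrees. Our contribution is the invariance under pruning as a method of proof, and the shorter argument that results.

Section 2 fixes the definitions. Section 3 proves the two lemmas, and Section 4 the theorem. Section 5 contains two complements that the theorem does not depend on. The only outside fact from algebra that we use is the fundamental theorem of homomorphisms.

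\section{Realizations}

In this section we recall the setting of \cite{FGL12, F13}.

\subsection{Codes and normal realizations}

All alphabets are finite abelian groups (the \emph{group case}), or else all are finite-dimensional vector spaces over one arbitrary field (the \emph{linear case}). We use the language of groups for both; in the linear case, subgroups are subspaces and homomorphisms are linear maps. The \emph{size} of a group is its order in the group case, and its dimension in the linear case. A \emph{code} is a subgroup of a finite direct product of alphabets.

A \emph{normal realization} $\RR$ is built on a finite graph. Each edge $j$ carries a state variable with alphabet $\SSS_j$, its \emph{state space}. Each symbol variable is a half-edge attached to one vertex. Each vertex $i$ carries a \emph{constraint code} $\CC_i$ on the variables incident on $i$. An assignment of values to all variables is \emph{valid} if it satisfies every constraint, and the code $\CC$ \emph{realized} by $\RR$ consists of the symbol parts of the valid assignments.

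Throughout, the graph is connected and cycle-free, that is, a tree. Cutting an edge $j$ therefore splits the symbols into a \emph{past} and a \emph{future}. We write $P_j$ and $F_j$ for the direct products of their alphabets, so that $\CC \subseteq P_j \times F_j$.

\subsection{Trimness and properness}

For a code $C \subseteq X \times Y$, the \emph{projection} and the \emph{cross-section} on $X$ are
$$
C_{|X} = \{x : (x,y) \in C \text{ for some } y\}, \qquad C_{:X} = \{x : (x,0) \in C\},
$$
and similarly for $Y$. We abbreviate their quotient as
$$
\Sigma(C, X) = C_{|X}/C_{:X}.
$$

A code $C \subseteq X \times S$ is \emph{trim} at $S$ if $C_{|S} = S$, and \emph{proper} at $S$ if $C_{:S} = \{0\}$. Properness says that two codewords with the same $x$ have the same $s$, and trimness says that every $s$ occurs. Together they say that $C$ is the graph of a homomorphism from $C_{|X}$ \emph{onto} $S$.

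A realization is \emph{internally trim and proper} if each constraint code is trim and proper at each of its state variables.\footnote{Nothing is required at symbol variables, as in \cite{FGL12} and in the ``minimal $\Rightarrow$ trim + proper'' theorem of \cite[Section 5.3]{F13}. Minimality cannot imply such a requirement: the one-vertex realization of the zero code over a nontrivial alphabet is minimal, but is not trim at its symbol.}

\subsection{Minimality}

A \emph{competitor} of $\RR$ is a realization of the same code on the same graph, with the symbols attached to the same vertices. The state space $\SSS_j$ is \emph{minimal} if no competitor has a state space of smaller size on edge $j$. The realization $\RR$ is \emph{minimal} if no competitor is smaller on some edge and no larger on any edge.

\section{Two local operations}

The first operation below removes a vertex and changes the code. The second shrinks a state space and preserves the code.

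\subsection{Pruning a leaf}

Let $i$ be a leaf, that is, a vertex with exactly one edge, and let $S$ be the state space on that edge. To \emph{prune} the leaf, delete it together with its symbols, and declare $S$ to be a symbol variable of the neighboring vertex. What remains is a realization of some code $\D$, whose constraint codes are unchanged.

Let $X$ be the product of the symbol alphabets of the leaf, so that $\CC_i \subseteq X \times S$. Divide the other symbols in any way into two sets, with products $Y$ and $Z$, as in Figure \ref{prune}. Empty products are trivial groups.

\begin{figure}[h]
\setlength{\unitlength}{5pt}
\centering
\begin{picture}(54,10)(0,-2)
\put(0,3){\line(0,1){2}}
\put(0,4){\line(1,0){5}}
\put(1.5,4.7){$X$}
\put(5,2){\framebox(4,4){$\CC_i$}}
\put(9,4){\line(1,0){5}}
\put(10.7,4.7){$S$}
\put(14,1){\framebox(6,6){$\D$}}
\put(20,6){\line(1,0){5}}
\put(25,5){\line(0,1){2}}
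\put(21.5,6.6){$Y$}
\put(20,2){\line(1,0){5}}
\put(25,1){\line(0,1){2}}
\put(21.5,2.6){$Z$}
\put(11,-2){(a)}
\put(37,3){\line(0,1){2}}
\put(37,4){\line(1,0){5}}
\put(38.7,4.7){$S$}
\put(42,1){\framebox(6,6){$\D$}}
\put(48,6){\line(1,0){5}}
\put(53,5){\line(0,1){2}}
\put(49.5,6.6){$Y$}
\put(48,2){\line(1,0){5}}
\put(53,1){\line(0,1){2}}
\put(49.5,2.6){$Z$}
\put(43.5,-2){(b)}
\end{picture}
\caption{(a) A realization of $\CC$ with leaf $\CC_i$; (b) the result of pruning.}
\label{prune}
\end{figure}

\stmt{Lemma}{pruning} If $\CC_i$ is trim and proper at $S$, then
$$
\Sigma(\CC, Z) = \Sigma(\D, Z) \qquad \text{and} \qquad \Sigma(\CC, X \times Y) \cong \Sigma(\D, S \times Y).
$$

\pf The code $\CC_i$ is the graph of a homomorphism $\varphi$ from a subgroup $X' \subseteq X$ onto $S$, so
$$
\CC = \{(x,y,z) \in X' \times Y \times Z : (\varphi(x), y, z) \in \D\}.
$$
Hence $\CC_{|Z} = \D_{|Z}$ because $\varphi$ is onto, and $\CC_{:Z} = \D_{:Z}$ because $\varphi(0) = 0$. Also, $\CC_{|X \times Y}$ and $\CC_{:X \times Y}$ are the inverse images of $\D_{|S \times Y}$ and $\D_{:S \times Y}$ under $\varphi \times \mathrm{id}$. This map is onto, so it induces a homomorphism from $\CC_{|X \times Y}$ onto $\Sigma(\D, S \times Y)$ with kernel $\CC_{:X \times Y}$. \qed

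\subsection{Reducing an edge}

The next lemma is step (a) of the earlier proofs \cite{FGL12, F13}. We include its verification.

\stmt{Lemma}{reduction} If $\CC_i$ is not both trim and proper at a state space $S$, then $\RR$ has a competitor in which $S$ is replaced by a group of smaller size, and all other state spaces are unchanged.

\pf Write the two constraints on this edge as $\CC_i \subseteq X \times S$ and $\CC_{i'} \subseteq S \times Y$. Put $T = (\CC_i)_{|S}$ and $K = (\CC_i)_{:S}$; by hypothesis, $T/K$ is smaller than $S$. In both constraints, discard the words whose state is outside $T$, and reduce the state modulo $K$.

A pair $(x,y)$ that the old constraints allow, through a state $s$, is allowed by the new ones through $s + K$, since $s \in T$. Conversely, if the new constraints allow $(x,y)$, then there are $(x,s) \in \CC_i$ and $(s',y) \in \CC_{i'}$ with $s' - s \in K$. Then $(x,s') = (x,s) + (0, s'-s) \in \CC_i$, so the old constraints allow $(x,y)$. No other constraint involves $S$, so the realized code is the same. \qed

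\section{Minimal cycle-free realizations}

We can now prove the theorem of \cite[Theorem 3]{FGL12} and \cite[Section 6.3]{F13}. The two meanings of minimality are listed separately.

\stmt{Theorem}{minimal $\Leftrightarrow$ trim + proper} Let $\RR$ be a linear or group normal realization of a code $\CC$ on a finite tree. The following conditions are equivalent:
\begin{itemize}
\item[(1)] $\RR$ is internally trim and proper.
\item[(2)] For every edge $j$, we have $\SSS_j \cong \CC_{|P_j}/\CC_{:P_j}$ and $\SSS_j \cong \CC_{|F_j}/\CC_{:F_j}$.
\item[(3)] Every state space of $\RR$ is minimal.
\item[(4)] $\RR$ is minimal.
\end{itemize}

\pf $(1) \Rightarrow (2)$. Insert in the middle of edge $j$ a new vertex, carrying the repetition code $\E = \{(s,s) : s \in \SSS_j\}$. This does not change $\CC$. A finite tree with more than one vertex has at least two leaves, so we can prune the original vertices one at a time until only $\E$ is left. Assign each new symbol to the side, past or future, of the leaf that it replaces.

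Each pruned leaf carries an original constraint code, which is trim and proper at its edge, and all of its symbols lie on one side. Apply the pruning lemma with $X \times Y$ as that side and $Z$ as the other. It shows that the past and future quotients of the current code are preserved, up to isomorphism. They begin as $\Sigma(\CC, P_j)$ and $\Sigma(\CC, F_j)$. They end as the two quotients of $\E$, each of which is $\SSS_j/\{0\}$.

$(2) \Rightarrow (3)$. Take any competitor, and apply the reduction lemma to it for as long as possible. The sum of the sizes of its state spaces decreases at each step, so we arrive at an internally trim and proper competitor. By $(1) \Rightarrow (2)$, its state space on edge $j$ is isomorphic to $\Sigma(\CC, P_j) \cong \SSS_j$. No state space grew along the way, so the original competitor was at least as large as $\RR$ on every edge.

$(3) \Rightarrow (4)$ is immediate, and $(4) \Rightarrow (1)$ is the reduction lemma. \qed

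\stmt{Example}{zero-sum code} The code $a_1 + a_2 + a_3 + a_4 = 0$ over a group $G$ is realized on a path by the four constraints
$$
s_1 = a_1, \qquad s_2 = s_1 + a_2, \qquad s_3 = s_2 + a_3, \qquad s_3 + a_4 = 0.
$$
Insert $\E$ in the middle edge, with past value $s$ and future value $s'$. Pruning the vertices in the order $1, 2, 4, 3$ gives the codes
$$
s_1 + a_2 + a_3 + a_4 = 0, \qquad s + a_3 + a_4 = 0, \qquad s + a_3 = s_3, \qquad s = s'.
$$
At every stage both quotients are isomorphic to $G$. \qed

\section{Complements}

In this section we apply the same two operations to constraint codes, and then consider a wider class of competitors.

\subsection{Minimal constraint codes}

Pruning toward a vertex instead of an edge recovers Forney's formula for the constraint codes of a minimal realization \cite[Theorem 1]{F03}, and Kashyap's theorem that these codes are as small as possible \cite{K07}. Both were stated for linear codes.

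Fix a vertex $i$. Removing it splits the rest of the tree into \emph{branches}. Let $N(\CC) \subseteq \CC$ be the direct product of the cross-sections of $\CC$ on the symbols of the various branches, with zeros in the symbols of $i$.

\stmt{Corollary}{minimal constraint codes} If $\RR$ is internally trim and proper, then $\CC_i \cong \CC/N(\CC)$, and no competitor has a smaller constraint code at $i$.

\pf Prune all vertices other than $i$, assigning each new symbol to the branch of the leaf that it replaces. In one step, $(x,y,z) \mapsto (\varphi(x),y,z)$ maps $\CC$ onto $\D$. By the proof of the pruning lemma, the cross-section of $\CC$ on the branch of the leaf is the inverse image of that of $\D$, and the cross-sections on the other branches agree. So $N(\CC)$ is the inverse image of $N(\D)$, and $\CC/N(\CC) \cong \D/N(\D)$. At the end the code is $\CC_i$ and each branch is one state variable, so $N(\CC_i)$ is trivial by properness.

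A reduction replaces a constraint code by a homomorphic image of a subgroup, and so never enlarges it. The second claim therefore follows as in $(2) \Rightarrow (3)$. \qed

\subsection{Competitors without group structure}

When the alphabets are finite, one may also admit competitors whose state alphabets and constraints are arbitrary sets, and compare numbers of states. The theorem remains true with this definition. Only $(2) \Rightarrow (3)$ needs another look, and the standard cut-set argument (see \cite{F01}) supplies it.

Suppose that two valid assignments of such a competitor have the same state on edge $j$, and have symbol parts $(p,f)$ and $(p',f')$ in $P_j \times F_j$. Splicing them at $j$ gives $(p',f) \in \CC$, so $p - p' \in \CC_{:P_j}$. Codewords whose pasts lie in different cosets of $\CC_{:P_j}$ must therefore use different states, and edge $j$ has at least $|\Sigma(\CC, P_j)|$ states.

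\section{Conclusion}

The minimality theorem for cycle-free realizations follows from two local facts. A trim and proper leaf can be pruned without changing the past and future quotients, and an edge at which a constraint is not trim and proper can be reduced. The first fact shows that all trim and proper realizations of a code on a given tree have isomorphic state spaces. The second shows that every realization can be reduced to one of them.

On a graph with cycles, pruning stops at the 2-core. The method therefore leaves untouched the questions about cyclic realizations raised in \cite{F13}.

\end{document}
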